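\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cpkk}{{\overline {{\mathbb C}{\mathbb P}}^2}}
\newcommand{\cpk}{{\mathbb {CP}}^2}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Exotic $\cpk\#7\cpkk$'s with free involutions]{A short construction of exotic $\cpk\#7\cpkk$'s with free involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur, Stipsicz and Szab\'o showed that $\cpk\#7\cpkk$ has infinitely many
irreducible smooth structures carrying free, orientation-preserving
involutions. We give a simpler proof. The building block comes from three tori
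in the symmetric square of an elliptic curve, and a single genus-3 surface of
square $2$ determines the Seiberg-Witten basic classes of the whole family.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A free involution on an exotic rational surface can produce an exotic definite
four-manifold as its quotient. The first closed exotic definite
four-manifold, with fundamental group $\Z/2\Z$, was found by Levine, Lidman and
Piccirillo \cite{LLP}. Stipsicz and Szab\'o \cite{SS1,SS2} then obtained infinite
irreducible families with this fundamental group and $b_2=1,2,4$. Here $X$ is
called \emph{irreducible} if every smooth splitting $X=X_1\#X_2$ has a summand
homeomorphic to $S^4$. The case $b_2=3$ was settled by Baykur, Stipsicz and
Szab\'o \cite{BSS} through the following theorem, which we reprove.

\begin{thm}[\cite{BSS}]\label{thm:main}
There are smooth four-manifolds $X(k)$, $k\in\Z^+$, all homeomorphic to
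$\cpk\#7\cpkk$ and no two diffeomorphic, with the following properties.
\begin{enumerate}
\item $X(k)$ is irreducible and carries a smooth, free, orientation-preserving
involution $\tau(k)$.
\item $X(k)$ has exactly one pair of Seiberg-Witten basic classes, and the
invariant takes the values $\pm k$ on them.
\item $X(k)$ admits a symplectic structure if and only if $k=1$.
\end{enumerate}
\end{thm}

\begin{cor}[\cite{BSS}]\label{cor:main}
The quotients $X(k)/\tau(k)$ are irreducible, negative definite and pairwise
non-diffeomorphic. They have $\pi_1=\Z/2\Z$ and $b_2=3$.
\end{cor}

\begin{proof}
Each quotient has $\pi_1=\Z/2\Z$, $\chi=5$ and $\sigma=-3$, so $b_2=b_2^-=3$.
Diffeomorphisms lift to universal covers, so the quotients are distinct. In a
splitting of a quotient one summand is simply connected. That summand splits off
twice from $X(k)$, and is therefore homeomorphic to $S^4$.
\end{proof}

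We keep the plan of \cite{BSS}: double the complement of a genus-2 surface in a
three-fold blow-up of a ruled surface over $T^2$, and perform surgery on an
invariant torus in the neck. The homological form of our gluing involution is
also taken from there. The idea behind the genus-2 surface goes back to Akhmedov
and Park \cite{AP}, and the equivariant doubling to \cite{SS2}. The
simplification lies in the two verifications.

\emph{The fundamental group.} In \cite{BSS} the surgery torus is controlled by
the monodromy of the Lefschetz fibration of \cite{BK}, from which a dual sphere is
built. We need neither. The complement of the torus has abelian fundamental
group for a formal reason, and three linear equations finish the computation.

\emph{The basic classes.} In \cite{BSS} these are found in an auxiliary manifold
with $b_2^+=2$, by applying the adjunction inequality to surfaces representing a
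basis of ten homology classes. We use no auxiliary manifold and no basis. Every
$X(k)$, $k\in\Z$, contains a genus-3 surface $\Sigma$ of square $2$, and this alone
forces a basic class to be $\pm[\Sigma]$. The invariant of $[\Sigma]$ is an affine
function of $k$, equal to $0$ at $k=0$ and to $\pm1$ at $k=1$.

Two of the devices used here have well-known precedents. Light cone arguments are
a standard way to restrict basic classes when $b_2^+=1$; see for instance
\cite[Section~3]{LiLiu}. Proving vanishing for a $0$-surgery by lowering the genus
of a surface is an idea from \cite{FPS,SS2}.

Section~\ref{sec:block} describes the building block, Section~\ref{sec:family} the
manifolds $X(k)$ and their topology, and Section~\ref{sec:SW} their Seiberg-Witten
invariants.

\section{A genus-2 surface in the blown-up symmetric square}
\label{sec:block}

Let $E=\mathbb C/(\Z+i\Z)=\R^2/\Z^2$, and let $a,b$ be the standard basis of
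$\pi_1(E)=\Z^2$. The sum map $\{z,w\}\mapsto z+w$ makes $P=\Sym^2E$ a holomorphic
$\mathbb{CP}^1$-bundle over $E$. Thus $P$ is a projective surface with
$\chi=\sigma=0$, and the sum map identifies $\pi_1(P)$ with $\Z^2$. Put
$\eta=(0,\frac12)\in E$ and consider the classical curves (see \cite{CC})
\[
D_p=\bigl\{\{p,z\}: z\in E\bigr\}\quad(p\in E),\qquad
C=\bigl\{\{z,z+\eta\}: z\in E\bigr\}.
\]
Fix $p\neq0,\eta$ and write $D=D_p$.

\begin{lem}\label{lem:tori}
The curves $D_0$, $D$ and $C$ are smooth tori with $D_0^2=D^2=1$ and $C^2=0$. Any two
of them meet once, transversally, and the three intersection points are distinct.
\end{lem}

\begin{proof}
The curves $D_0$ and $D$ are homologous sections of the sum map. The intersection
points are $\{0,p\}$, $\{0,\eta\}$ and $\{p,p+\eta\}$. They lie off the diagonal,
where $E\times E\to P$ is an unbranched double cover. Upstairs, the branches through
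them are horizontal tori, vertical tori and the graph of $z\mapsto z+\eta$, so the
intersections are transverse. In particular $D_0^2=D^2=D\cdot D_0=1$. The graph
misses the diagonal, has trivial normal bundle and double covers $C$. Hence $C$ is
a smooth torus with $C^2=0$.
\end{proof}

Blow up three points of $C\setminus(D_0\cup D)$ to get a K\"ahler surface
$(M,\omega)$ with $\chi(M)=3$ and $\sigma(M)=-3$. Smooth the intersection point of
$D_0$ with the proper transform of $C$ symplectically. The result is a symplectic
genus-2 surface $G\subset M$ with
\[
G^2=1-3+2=0.
\]
The torus $D$ has square $1$ and meets $G$ in two positive transverse points.

Let $W=M\setminus\Int\nu G$, and use any framing of $G$ to write
$\partial W=S^1\times G$. Then $\chi(W)=5$ and $\sigma(W)=-3$. An exceptional sphere
meets $G$ once, so the circle $S^1$ is null-homotopic in $W$ and
\[
\pi_1(W)=\pi_1(M)=\Z a\oplus\Z b .
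\]

Next we put coordinates on $G$. Parametrize $D_0$ and $C$ by two copies $T_1,T_2$ of
$\R^2/\Z^2$, sending $(x,y)\in T_1$ to $\{0,(x,y)+\eta\}$ and $(x,y)\in T_2$ to
$\{z,z+\eta\}$, where $z=(x+y,\,y/2)$. Both origins go to the point $\{0,\eta\}$, so
$G=T_1\#T_2$, with the sum taken along small disks about the origins. Let
$a_j=\{y=\frac12\}$ and $b_j=\{x=\frac12\}$ be the coordinate circles of $T_j$. Up to
translation the sum map is $(x,y)$ on $T_1$ and $(2x+2y,\,y)$ on $T_2$. The
inclusion $G\subset\partial W\subset W$ therefore induces
\begin{equation}\label{eq:rho}
a_1\mapsto a,\qquad b_1\mapsto b,\qquad a_2\mapsto 2a,\qquad b_2\mapsto 2a+b .
\end{equation}

The involutions $(x,y)\mapsto(x,-y)$ of $T_1$ and $(x,y)\mapsto(y,x)$ of $T_2$ are
both reflections near the origin. They combine to an orientation-reversing
involution $\phi$ of $G$, which fixes $a_1$ pointwise and acts on homology by
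\begin{equation}\label{eq:phi}
a_1\mapsto a_1,\qquad b_1\mapsto-b_1,\qquad a_2\mapsto b_2,\qquad b_2\mapsto a_2 .
\end{equation}
Let $A=\{|y-\frac12|\le\frac14\}\subset T_1$, a $\phi$-invariant annulus around $a_1$,
and put $G_0=G\setminus\Int A$.

\section{The infinite family}
\label{sec:family}

Let $N$ be a thin round tubular neighborhood of $a_1\times\{0\}$ in the interior of
$A\times[-1,1]$, and let $Y=(G\times[-1,1])\setminus\Int N$. On $\partial N$ let $m$ be
the meridian and $\ell$ a longitude lying in $G\times\{0\}$. For $k\in\Z$, let $Y_k$ be
the Dehn filling of $Y$ with slope $\ell+km$.

The orientation-preserving involution $\iota(g,t)=(\phi(g),-t)$ of $G\times[-1,1]$
rotates $N$ by $\pi$ about its core. It thus acts on the torus $\partial N$ as a
translation of order two. If we attach the filling torus $D^2\times S^1$ by a linear
map, this translation has the form $(u,v)\mapsto(\pm u,\pm v)$, and the same formula
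extends $\iota$ over $Y_k$. Consequently
\[
\tau(\theta,q)=(\theta+\pi,\iota(q))
\]
is a free, orientation-preserving involution of $S^1\times Y_k$ which exchanges the two
boundary components.

\begin{defn}\label{def:Xk}
Let $W'$ be a second copy of $W$. For $k\in\Z$ set
\[
X(k)=W\cup(S^1\times Y_k)\cup W',
\]
where $W$ is attached by the identification $\partial W=S^1\times G\times\{-1\}$, and
$W'$ by this identification followed by $\tau$. Let $\tau(k)$ be the involution that
equals $\tau$ on $S^1\times Y_k$ and swaps $W$ with $W'$ by the identity.
\end{defn}

By construction $\tau(k)$ is smooth, free and orientation-preserving. We orient
$X(k)$ so that $W$, and hence also $W'$, has the complex orientation. All the $X(k)$
are fillings by $T^2\times D^2$ of the same manifold
\[
U=W\cup(S^1\times Y)\cup W',\qquad \partial U=S^1\times\partial N .
\]

\begin{prop}\label{prop:top}
For every $k\in\Z$, the manifold $X(k)$ is homeomorphic to $\cpk\#7\cpkk$.
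\end{prop}

\begin{proof}
The manifold $Y$ deformation retracts to $(G\times\{\pm1\})\cup(G_0\times[-1,1])$. By
the Seifert-Van Kampen theorem, $\pi_1(U)$ is the pushout of
\[
\Z a\oplus\Z b=\pi_1(W)\longleftarrow\pi_1(S^1\times G_0)
\longrightarrow\pi_1(W')=\Z a'\oplus\Z b'.
\]
Both maps kill $S^1$ and factor through homology, so base points play no role. The
group $H_1(G_0)$ is generated by $a_2$, $b_2$ and a parallel copy of $a_1$. By
\eqref{eq:rho} and \eqref{eq:phi} their images are
\[
\begin{array}{c|ccc}
 & a_1 & a_2 & b_2\\ \hline
\text{in }W & a & 2a & 2a+b\\
\text{in }W' & a' & 2a'+b' & 2a'
\end{array}
\]
The map to $\pi_1(W)$ is onto, so $\pi_1(U)$ is a quotient of $\pi_1(W')$ and is
abelian. Equating the two rows gives $a=a'$ and $b=b'=0$. Hence $\pi_1(U)$ is generated
by $a$, which is the class of $\ell$.

The annulus $b_1\times[-1,1]$ meets $N$ in one meridian disk. So $m$ is, up to sign,
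the difference of the two ends of this annulus. These represent $b$ and $-b'$, so
$m=0$ in $\pi_1(U)$. The filling kills $\ell+km=a$, and $X(k)$ is simply connected.

By additivity $\chi(X(k))=10$ and $\sigma(X(k))=-6$, so $b_2^+=1$ and $b_2^-=7$. The
intersection form is odd because $8\nmid\sigma$, and Freedman's theorem \cite{Fr}
applies.
\end{proof}

We also write $G$ for a parallel copy of $G$ in $W\subset X(k)$.

\begin{lem}\label{lem:Sigma}
The interior of $U$ contains a closed, connected, oriented surface $\Sigma$ of genus $3$
with $\Sigma^2=2$ and $\Sigma\cdot G=2$.
\end{lem}

\begin{proof}
The involution $\phi$ has a circle of fixed points in $\Int G_0$. After an isotopy of $M$
preserving $G$, we may assume that $D$ meets $\nu G$ in the normal disks over two points
$g_1,g_2$ of this circle. Let $\Sigma$ be the union of the twice-punctured torus
$D\cap W$, the two cylinders $S^1\times\{g_j\}\times[-1,1]$, and the copy of $D\cap W$ in
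$W'$ with reversed orientation. Since $\tau$ reverses the orientation of each cylinder,
$\Sigma$ is oriented. It has genus $3$, and $\Sigma\cdot G=D\cdot G=2$.

Take a push-off of $D$ that meets $\nu G$ in the normal disks over two nearby fixed
points, and double it in the same way. The four cylinders are disjoint, while $W$ and
$W'$ each contribute $D^2=1$ to the intersection number. So $\Sigma^2=2$.
\end{proof}

Two members of the family have additional structure.

\begin{lem}\label{lem:zero}
The manifold $X(0)$ contains a torus $T$ with $T^2=0$ and $T\cdot\Sigma=\pm2$.
\end{lem}

\begin{proof}
The level surface $(G\times\{0\})\setminus\Int N$ is a twice-punctured torus bounded by
two copies of $\ell$. In $Y_0$ these bound disjoint meridian disks of the filling torus.
Capping off gives a torus $T\subset\{\theta\}\times Y_0$. Varying $\theta$ displaces
$T$ from itself, and $T$ meets the two cylinders of $\Sigma$ just as $G$ does.
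\end{proof}

\begin{lem}\label{lem:one}
The manifold $X(1)$ has a symplectic form $\Omega$ whose canonical class $K$ satisfies
$K\cdot[\Omega]>0$.
\end{lem}

\begin{proof}
Surgery with slope $\ell+m$ amounts to cutting $G\times[-1,1]$ along $G\times\{0\}$ and
regluing by a Dehn twist about $a_1$ \cite{Lick}. Thus $X(1)$ is $W\cup W'$, glued by a map
$(\theta,g)\mapsto(\theta+\pi,\psi(g))$ with $\psi$ an orientation-reversing
diffeomorphism of $G$. Give the second copy of $M$ the form $-\omega$. This keeps the
orientation of $M$, and reverses the symplectic orientations of $G$ and of its normal
bundle. By Moser's theorem $\psi$ is isotopic to a symplectomorphism
$(G,\omega)\to(G,-\omega)$, so $X(1)$ is a symplectic normal connected sum. Gompf's
construction \cite{Gompf} provides a form $\Omega$ for which $G$ is symplectic.

Now $[\Omega]\cdot G>0$, the adjunction formula gives $K\cdot G=2$, and
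$K^2=2\chi+3\sigma=2$. Choose $\lambda>0$ with $(K-\lambda[\Omega])\cdot G=0$. As $b_2^+=1$,
a class orthogonal to the nonzero square-zero class $[G]$ has nonpositive square.
Therefore $2\lambda\,K\cdot[\Omega]\ge K^2+\lambda^2[\Omega]^2>0$.
\end{proof}

\section{The Seiberg-Witten invariants}
\label{sec:SW}

Let $X$ be a smooth four-manifold homeomorphic to $\cpk\#7\cpkk$. We identify $H_2(X)$
with $H^2(X)$, and spin$^c$ structures with characteristic classes. Since $b_2^+=1$ and
$b_2^-\le9$, the small perturbation invariant $SW_X$ is a diffeomorphism invariant up to
sign, and $SW_X(-L)=\pm SW_X(L)$. A class $L$ is \emph{basic} if $SW_X(L)\neq0$. Its moduli
space then has nonnegative dimension, that is,
\begin{equation}\label{eq:dim}
L^2\ge2\chi(X)+3\sigma(X)=2 .
\end{equation}
We use four standard facts.

\smallskip
\noindent\textbf{(A) Adjunction} (\cite{KM}, \cite[Theorem~2.2]{Park}). If $L$ is basic and
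$S\subset X$ is a connected, oriented, homologically nontrivial surface of genus $g\ge1$
with $S^2\ge0$, then $|L\cdot S|+S^2\le2g-2$.

\smallskip
\noindent\textbf{(B) Symplectic forms.} Let $\Omega$ be a symplectic form inducing the
orientation of $X$, with canonical class $K$. Then $K\cdot[\Omega]\ne0$, since $K^2=2$ and
$b_2^+=1$. If $K\cdot[\Omega]>0$, Taubes' chamber is the small perturbation chamber, and
$SW_X(K)=\pm1$ \cite{Taubes}. If $K\cdot[\Omega]<0$, then $X$ is diffeomorphic to
$\cpk\#7\cpkk$ \cite{Liu}, and $SW_X\equiv0$ by positive scalar curvature.

\smallskip
\noindent\textbf{(C) Torus surgery} \cite{MMSz}. Let $V$ be a compact oriented
four-manifold with $\partial V=T^3$, and let $\mathfrak s$ be a spin$^c$ structure on $V$
with $c_1(\mathfrak s)|_{\partial V}=0$. For a primitive $\gamma\in H_1(\partial V)$, fill
$V$ by $T^2\times D^2$ with meridian $\gamma$, and let $F(\gamma)$ be the sum of the
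invariants of all extensions of $\mathfrak s$. If $\gamma_0,\gamma_1$ are part of a basis and
$r_0,r_1$ are coprime, then, with compatible sign conventions,
\[
F(r_0\gamma_0+r_1\gamma_1)=r_0F(\gamma_0)+r_1F(\gamma_1).
\]
When the three fillings have $b_2^+=1$, the invariants are taken in corresponding
chambers. If some $H\in H_2(V)$ has $H^2>0$ and $\langle c_1(\mathfrak s),H\rangle\neq0$,
the small perturbation chambers correspond, since in each filling they are determined by
the sign of this pairing; see the proof of \cite[Theorem~1]{FPS}.

\smallskip
\noindent\textbf{(D) Irreducibility} (see \cite[Section~2.3]{SS2}). If $X$ has a basic class,
and no two basic classes satisfy $(L-L')^2=-4$, then $X$ is irreducible. This is the usual
consequence of Donaldson's diagonalization theorem and the blow-up formula.

\smallskip
The next lemma is the only place where basic classes have to be located.

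\begin{lem}\label{lem:key}
For every $k\in\Z$, any basic class of $X(k)$ equals $\pm[\Sigma]$. The manifold $X(0)$ has
no basic classes.
\end{lem}

\begin{proof}
Let $L$ be basic. Applied to $\Sigma$, (A) gives $|L\cdot\Sigma|\le2$. So over $\R$ we can
write $L=\lambda[\Sigma]+R$ with $|\lambda|\le1$ and $R\cdot\Sigma=0$. Since $b_2^+=1$, the
orthogonal complement of $[\Sigma]$ is negative definite. By \eqref{eq:dim},
\[
2\le L^2=2\lambda^2+R^2\le2 ,
\]
so $R=0$ and $\lambda=\pm1$.

For $k=0$, (A) also gives $L\cdot T=0$ for the torus of Lemma~\ref{lem:zero}. This is
impossible, because $\Sigma\cdot T\neq0$.
\end{proof}

\begin{prop}\label{prop:SW}
For $k\ge1$ the basic classes of $X(k)$ are exactly $\pm[\Sigma]$, and
$SW_{X(k)}([\Sigma])=\pm k$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:one} and (B), the canonical class of $X(1)$ has invariant $\pm1$. By
Lemma~\ref{lem:key} this class is $\pm[\Sigma]$, so $SW_{X(1)}([\Sigma])=\pm1$.

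Let $\mathfrak s$ be the restriction to $U$ of the spin$^c$ structure $[\Sigma]$ on $X(1)$.
As $\Sigma$ lies in the interior of $U$, the class $c_1(\mathfrak s)$ vanishes on $\partial U$.
Moreover $\langle c_1(\mathfrak s),[\Sigma]\rangle=\Sigma^2=2$, so (C) applies with $V=U$ and
$H=[\Sigma]$. Every extension $L$ of $\mathfrak s$ to $X(k)$ has $L\cdot\Sigma=2$. By
Lemma~\ref{lem:key}, only $L=[\Sigma]$ can contribute to $F(\ell+km)$. In particular
$F(\ell+m)=\pm1$, while $F(\ell)=0$ because $X(0)$ has no basic classes. Hence
\[
F(\ell+km)=(1-k)\,F(\ell)+k\,F(\ell+m)=\pm k .
\]
This sum is nonzero, so $[\Sigma]$ does contribute, and $SW_{X(k)}([\Sigma])=\pm k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The involutions were given in Definition~\ref{def:Xk}, and the homeomorphism type in
Proposition~\ref{prop:top}. Proposition~\ref{prop:SW} is statement (2), and it shows that
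the diffeomorphism type of $X(k)$ determines $k\ge1$. The difference of the two basic classes
has square $8$, so $X(k)$ is irreducible by (D).

The manifold $X(1)$ is symplectic by Lemma~\ref{lem:one}. For $k>1$ the function $SW_{X(k)}$
is nonzero and never equals $\pm1$, so by (B) no symplectic form induces the given
orientation.

Nor does one induce the opposite orientation. Doubling an exceptional sphere of $M$ as in
Lemma~\ref{lem:Sigma} gives a sphere of square $-2$ in $X(k)$. Add a trivial handle to it and
reverse the orientation of $X(k)$. We get a torus of square $2$ in a manifold with $b_2^+=7$.
The adjunction inequality for $b_2^+>1$ \cite{KM} then excludes basic classes, and Taubes'
theorem \cite{Taubes} excludes symplectic forms.
\end{proof}

\section{Final remarks}
\label{sec:final}

The surface $\Sigma$ plays the part of a canonical curve, although $X(k)$ is not symplectic
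for $k>1$. The proof of Lemma~\ref{lem:key} works in any smooth manifold homeomorphic to
$\cpk\#n\cpkk$ with $n\le8$. If such a manifold contains a connected surface $S$ of square
$9-n$ and genus $10-n$, then $\pm[S]$ are its only possible basic classes.

Our $X(k)$ are modelled on those of \cite{BSS} and have the same Seiberg-Witten invariants.
We have not shown that the two families are diffeomorphic, and the proof above does not
require it.

\end{document}
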